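\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\Sg}{\mathfrak S}
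\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title[Parabolic and cuspidal support: a direct proof]{On the parabolic and the cuspidal support of smooth-automorphic forms: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grobner and \v Zunar showed that the LF-space of smooth-automorphic forms of a connected reductive group over a number field is a locally convex direct sum along the parabolic and along the cuspidal support. Their proof rests on the Casselman--Wallach globalization theorem. We give a proof which avoids globalization theory and constructs the projections onto the summands directly, as convolution operators on constant terms. These operators send test functions to rapidly decreasing functions, for the same reason that cusp forms decrease rapidly. By duality they act continuously on smooth-automorphic forms.
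\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Context}
Let $G$ be a connected reductive group over a number field $F$, and let $\J$ be an ideal of finite codimension in $\calZ(\g)$. The $K_\infty$-finite automorphic forms killed by a power of $\J$ decompose along their parabolic support, by a theorem of Langlands (see \cite[Thm.~2.4]{BLS}). They decompose further along their cuspidal support, by M\oe glin--Waldspurger \cite[III.2.6]{MW} and Franke--Schwermer \cite[Thm.~1.4]{FS}. By Franke's theorem \cite{Fr}, the summands are spanned by derivatives of Eisenstein series.

Dropping $K_\infty$-finiteness, one obtains the space $\calA^\infty_\J([G])$ of \emph{smooth-automorphic forms}, on which all of $G(\A)$ acts. Grobner and \v Zunar \cite{GZ} gave it an LF-topology and proved topological versions of both decompositions. We refer to \cite{Gr} for a textbook on these forms and to \cite[\S3]{JLS} for a recent use of their cuspidal support.

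The difficulty is to show that the projections onto the summands exist on smooth forms and are continuous. This needs control which is uniform in the $K_\infty$-type. In \cite{GZ} it comes from the Casselman--Wallach theorem (\cite{CaExt}, \cite[Ch.~11]{WaII}), a deep result on general Harish-Chandra modules. A closely related theorem of Beuzart-Plessis--Chaudouard--Zydor \cite[Thm.~2.9.4.1]{BPCZ} decomposes functions of uniform moderate growth along cuspidal data. That decomposition is coarser: it does not separate a cuspidal representation of a Levi subgroup from its unramified twists.

\subsection*{Results}
We give a direct proof of the main theorem of \cite{GZ}.

\begin{thm*}[Grobner--\v Zunar]
There are decompositions of $G(\A)$-representations into locally convex direct sums of LF-spaces
\[
\calA^\infty_\J([G])=\bigoplus_{\{P\}}\calA^\infty_{\J,\{P\}}([G])
=\bigoplus_{\{P\}}\ \bigoplus_{\xi\in\Phi_{\J,\{P\}}}\calA^\infty_{\J,\{P\},\xi}([G]).
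\]
The space $\calA^\infty_{\J,\{P\}}([G])$ consists of the forms negligible outside the associate class $\{P\}$. The space $\calA^\infty_{\J,\{P\},\xi}([G])$ is the closed span of the derivatives of the regularized Eisenstein series attached to the associate class $\xi$ of cuspidal representations. The summand for $P=G$ is the locally convex direct sum of the spaces of smooth vectors in the irreducible summands of $L^2_{cusp,\J}([G])$.
\end{thm*}

The precise statements are Thms.~\ref{thm:par}, \ref{thm:cusp} and \ref{thm:supp}. All three come from one construction. The cuspidal components of a smooth-automorphic form are exponential polynomials on the spaces $\fa_P^G$. Convolution with suitable test functions $h$ picks out the terms which belong to $\xi$. So we need an operator $B_h$ which convolves all cuspidal components with $h$. We obtain it in three steps.
\begin{enumerate}
\item On $L^2([G])$ it exists by the Cauchy--Schwarz inequality (Prop.~\ref{prop:L2}).
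\item If $u$ has compact support, its constant terms vanish high in the cusps. Convolution only moves the threshold by a bounded amount. Hence $B_hu$ decreases rapidly, like a cusp form (Prop.~\ref{prop:decay}).
\item By duality, $B_h$ extends to functions of uniform moderate growth (Prop.~\ref{prop:ext}).
\end{enumerate}

This replaces the Casselman--Wallach theorem, and with it several other tools of \cite{GZ}: Langlands's decomposition of the functions of uniform moderate growth, the correspondence between submodules and closed subrepresentations, and the analyticity of $K_\infty$-finite vectors. The uniform exponent of growth needed for the LF-topology is obtained in \cite{GZ} from \cite{BL} and the Artin--Rees lemma. Here it follows from an ordinary differential equation (Prop.~\ref{prop:exp}).

No result of \cite{GZ} is used. The topological decomposition (Prop.~\ref{prop:dec}) needs only the textbook facts of \S\ref{sec:not} and the inner product formula \eqref{eq:inner}, in its range of absolute convergence. It assumes neither the $K_\infty$-finite decomposition nor any analytic continuation. The $K_\infty$-finite theorem of Franke and Franke--Schwermer is quoted once, at the end, to describe the summands by Eisenstein series. It is an input in \cite{GZ} too, and it cannot be avoided, because the statement above implies it (Rem.~\ref{rem:franke}).

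Several ideas are borrowed. The operators $B_h$ on $L^2$ and the proof of their boundedness are due to Langlands \cite{La}. M\oe glin and Waldspurger use such operators to separate the cuspidal supports of $K_\infty$-finite forms \cite[III.1--2]{MW}. That functions with eventually vanishing constant terms behave like cusp forms is familiar from Lax--Phillips \cite{LP} and from Arthur's truncation \cite{A80}. Lem.~\ref{lem:weak} is the parametrix argument of Duflo--Labesse (see \cite[\S4]{A78}), used in the spirit of \cite[Thm.~1.16]{CaS}. The stepwise improvement of exponents in Prop.~\ref{prop:exp} imitates the usual treatment of matrix coefficients \cite[\S4.3]{WaI}. What we add is step (2) and its use to obtain the continuous projections.

\section{Notation and classical facts}\label{sec:not}

\subsection{Groups}
We keep the notation of \cite{GZ} where possible. Parabolic subgroups $P=L_PN_P=LN$ are standard with respect to a minimal one, $P_0$. The maximal compact subgroup $K_\A=K_\infty K_{\A_f}$ is in good position, and $K_1\supset K_2\supset\cdots$ is a basis of open subgroups of $K_{\A_f}$. We write $\g$ for the Lie algebra of $G_\infty$, $\U(\g)$ for its complex enveloping algebra, and $\calZ(\g)$ for the center of $\U(\g)$.

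We have $L(\A)=A_P^\R\times L(\A)^1$ and the height function $H_P:G(\A)\to\fa_P=\fa_G\oplus\fa_P^G$. For $H\in\fa_P$, let $e^H\in A_P^\R$ be the element of height $H$. Functions on $\fa_P^G$ are extended to $\fa_P$ by projection. The dual of $\fa_P^G$ is $\check\fa_P^G$, and $\rho_P$ is the usual half-sum of roots. Let $W(P)$ be the finite set of isomorphisms $\fa_P\to\fa_{P'}$, with $P'$ any standard parabolic subgroup, which are induced by the Weyl group. We choose Haar measures on the spaces $\fa_P^G$ compatibly with these maps. Finally,
\[
[L]:=L(F)A_P^\R\backslash L(\A)=L(F)\backslash L(\A)^1 .
\]

\subsection{Spaces of functions}
Let $\norm{\cdot}$ be an adelic group norm \cite[I.2.2]{MW}, and let $\norm{x}_{[G]}$ be its infimum on $G(F)A_G^\R x$. We write $\T_{n,d}$ for the Fr\'echet space of smooth, right-$K_n$-invariant functions $\varphi$ on $[G]$ for which all the seminorms
\[
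p_{d,X}(\varphi):=\sup_{x\in[G]}|X\varphi(x)|\,\norm x_{[G]}^{-d},\qquad X\in\U(\g),
\]
are finite. The union $\T$ of these spaces is the space of functions of \emph{uniform moderate growth}. A function is \emph{rapidly decreasing} if it is $O(\norm x_{[G]}^{-m})$ for all $m$. Right translation is denoted by $R$, the constant term along $P$ by $\varphi_P$, and $\ip{\varphi}{u}:=\int_{[G]}\varphi\overline u$.

\subsection{Reduction theory}
Let $r$ be the number of simple roots. For a simple root $\alpha$, let $P_\alpha=L_\alpha N_\alpha$ be the corresponding maximal parabolic subgroup and $\varpi_\alpha$ the fundamental weight. Fix a large constant $t_0$ and put
\[
\tau_\alpha:=\varpi_\alpha\circ H_{P_0},\qquad t_\alpha:=t_0+\alpha\circ H_{P_0},\qquad s:=\sum_\alpha t_\alpha .
\]
Let $\Sg\subseteq G(\A)$ be the set where all $t_\alpha\ge0$. It is the union of the $P_0(F)A_G^\R$-translates of a Siegel set, and it is covered by the sets $\Sg_\alpha:=\{g\in\Sg: r\,t_\alpha(g)\ge s(g)\}$. (If $r=0$, then $[G]$ is compact and all assertions on growth and decay below are trivial.) We use the following facts, see \cite[I.2.1--2]{MW} and \cite[\S5]{A78}.

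\begin{itemize}
\item[(R1)] $G(\A)=G(F)\Sg$, and $e^{s(g)/\kappa}\ll\norm g_{[G]}\ll e^{\kappa s(g)}$ on $\Sg$ for some $\kappa\ge1$. The space $[G]$ has finite volume, and its subsets of bounded norm are relatively compact.
\item[(R2)] For each $n$ there is a finite set $C\subset G(\A_f)$ such that every $x\in[G]$ has a representative in $cgK_n$ with $c\in C$, $g\in G_\infty$ and $\norm g\ll\norm x_{[G]}^\kappa$.
\item[(R3)] If $\Omega\subset G(\A)$ is compact, then each $\tau_\alpha$ is bounded above on $G(F)\Omega$.
\end{itemize}

\subsection{Constant terms and cusp forms}
We need four further classical facts.

\begin{itemize}
\item[(C1)] If $\varphi\in\T$, then $\varphi-\varphi_{P_\alpha}=O(e^{-ms})$ on $\Sg_\alpha$ for every $m$ \cite[I.2.10]{MW}.

\item[(C2)] Let $\varphi\in\T$ and $g\in G(\A)$. Suppose that $\int_{[L_Q]}\varphi_Q(l'lg)\overline{\phi(l')}\,dl'=0$ for all $Q\subseteq P$, all cusp forms $\phi$ on $[L_Q]$ and all $l\in L_P(\A)^1$. Then $\varphi_P(g)=0$. This is \cite[I.3.4]{MW} for the group $L_P$.

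\item[(C3)] The image of $\J$ under the Harish-Chandra homomorphism generates an ideal $\J_L$ of finite codimension in $\calZ(\fl)$. If $\J^n\varphi=0$, then $\J_L^n$ kills the function $l\mapsto\varphi_P(lg)$ on $L(\A)$, for every $g$ (cf.\ \cite[I.2.17]{MW}).

\item[(C4)] $L^2_{cusp}([G])=\widehat\bigoplus_{i\in I}\calH_i$ is a countable Hilbert sum of irreducible admissible representations. Only finitely many $\calH_i$ have a given infinitesimal character and a non-zero $K_n$-fixed vector. This follows from Harish-Chandra's finiteness theorem \cite[4.3, 4.6]{BJ}, since only finitely many irreducible $(\g,K_\infty)$-modules share an infinitesimal character \cite[5.5.6]{WaI}.
\end{itemize}
Let $I(\J)$ be the set of $i$ such that the infinitesimal character of $\calH_i$ vanishes on $\J$. These $\calH_i$ span $L^2_{cusp,\J}([G])$. For a unitary representation $\calH$, let $\calH^{\infty,n}$ be the Fr\'echet space of $K_n$-fixed smooth vectors, and put $\calH^{\infty_\A}:=\varinjlim_n\calH^{\infty,n}$.

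\section{Growth and decay of smooth-automorphic forms}

\subsection{The LF-space}
We abbreviate
\[
V_n:=\{\varphi\in\T:\ \varphi\text{ is right-$K_n$-invariant and }\J^n\varphi=0\},\qquad
V:=\calA^\infty_\J([G])=\bigcup_nV_n .
\]

\begin{prop}\label{prop:exp}
There is a $d$ such that $V_n\subseteq\T_{n,d}$ for all $n$.
\end{prop}

\begin{proof}
Let $H_\alpha\in\fa_{P_\alpha}^G$ satisfy $\alpha(H_\alpha)=1$. Choose polynomials $q_\alpha\ne0$ with $q_\alpha(H_\alpha)\in\J_{L_\alpha}$, and $b\in\N$ larger than the real parts of all their roots. We show that each $\varphi\in V$ is $O(e^{(b+r)s})$ on $\Sg$. As $V$ is $\U(\g)$-stable, this suffices by (R1).

Let $\varphi\in V_n$. By (C3), all the functions $y(t)=\varphi_{P_\alpha}(e^{tH_\alpha}x)$, $x\in G(\A)$, solve the equation $q_\alpha(d/dt)^ny=0$. Its space of solutions is finite-dimensional. Hence, uniformly in $x$,
\[
|y(t)|\ll e^{bt}\max_{[0,1]}|y|,\qquad t\ge0 .
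\]
We have $\varphi=O(e^{ms})$ on $\Sg$ for some integer $m\ge b+r$. The same bound holds for $\varphi_{P_\alpha}$, because $\Sg$ and $s$ are left-$N_\alpha(\A)$-invariant. For $g\in\Sg_\alpha$, take $t=t_\alpha(g)$ and $x=e^{-tH_\alpha}g$. Then $x\in\Sg$ and $s(x)=s(g)-t$, so
\[
|\varphi_{P_\alpha}(g)|\ll e^{bt+m(s(g)-t)}\le e^{ms(g)-rt}\le e^{(m-1)s(g)} .
\]
By (C1), $\varphi=O(e^{(m-1)s})$ on $\Sg$. The claim follows by descending induction on $m$.
\end{proof}

Thus $V_n$ is a closed subspace of $\T_{n,d}$. By the open mapping theorem, its Fr\'echet topology does not change when $d$ is enlarged. As in \cite{GZ}, we give $V$ the topology of the strict inductive limit $\varinjlim V_n$. Each $R(g)$ maps each $V_n$ continuously into some $V_m$, and orbit maps are smooth by Taylor's formula. Since LF-spaces are barrelled, the action of $G(\A)$ on $V$ is jointly continuous.

\subsection{Two estimates}
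The first estimate is the usual proof of the rapid decay of cusp forms.

\begin{lem}\label{lem:decay}
Let $\varphi\in\T$. Suppose there is a $T$ such that, for every $\alpha$, the constant term $\varphi_{P_\alpha}$ vanishes where $\tau_\alpha>T$. Then $\varphi$ is rapidly decreasing.
\end{lem}

\begin{proof}
The weight $\varpi_\alpha$ is a non-negative combination of simple roots, in which $\alpha$ has a positive coefficient. So $\tau_\alpha>T$ on $\Sg_\alpha$ once $s$ is large. There $\varphi=\varphi-\varphi_{P_\alpha}$, and we conclude by (C1) and (R1).
\end{proof}

The second estimate turns weak local bounds into uniform moderate growth.

\begin{lem}\label{lem:weak}
Let $E\subseteq C^\infty([G])^{K_n}$ be a subspace stable under $G_\infty$ and $\U(\g)$. Let $\nu$ be a norm on $E$ with $\nu(R(g)\varphi)\ll\norm g^d\nu(\varphi)$ for some $d$ and all $g\in G_\infty$. Let $B:E\to C^\infty([G])^{K_n}$ be a linear map commuting with $G_\infty$ and $\U(\g)$, such that
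\[
|\ip{B\varphi}{u}|\ll_u\nu(\varphi)\qquad\text{for each }u\in C_c^\infty([G]).
\]
Then there are $d'\in\N$ and finitely many $Y_i\in\U(\g)$ such that
\[
p_{d',X}(B\varphi)\ll\sum_i\nu(Y_iX\varphi),\qquad\varphi\in E,\ X\in\U(\g).
\]
\end{lem}

\begin{proof}
Fix $c\in C$ as in (R2) and a compact neighbourhood $U$ of $1$ in $G_\infty$. For smooth $\beta$ supported in $U$, put
\[
\ell_\varphi(\beta):=\int_{G_\infty}\beta(y)\,B\varphi(cy)\,dy .
\]
This equals $\ip{B\varphi}u$ for a test function $u$ depending only on $\beta$, $c$ and $n$. So the functionals $\ell_\varphi$ with $\nu(\varphi)\le1$ are pointwise bounded. By Banach--Steinhaus, $|\ell_\varphi(\beta)|\ll\norm\beta_{C^k}\,\nu(\varphi)$ for some $k$. By approximation, this holds for all $\beta$ of class $C^k$ supported in the interior of $U$.

Let $D\in\U(\g)$ be a high power of an elliptic Laplacian. Cutting off a local fundamental solution of its transpose gives two such $C^k$-functions $\beta_1,\beta_2$ with
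\[
\psi(1)=\int\beta_1\,D\psi+\int\beta_2\,\psi\qquad\text{for all }\psi\in C^\infty(G_\infty).
\]
Hence $|B\varphi(c)|\ll\nu(D\varphi)+\nu(\varphi)$. Now replace $\varphi$ by $R(g)X\varphi$ with $g\in G_\infty$. We have $DR(g)=R(g)\,\mathrm{Ad}(g^{-1})D$. Let $(Y_i)$ be a basis, containing $1$, of the elements of $\U(\g)$ of degree at most $\deg D$. The coefficients of $\mathrm{Ad}(g^{-1})D$ in this basis are bounded by a power of $\norm g$. Therefore
\[
|XB\varphi(cg)|\ll\norm g^{d_1}\sum_i\nu(Y_iX\varphi)
\]
with $d_1$ independent of $X$ and $\varphi$. The lemma follows from (R2).
\end{proof}

\subsection{Smooth vectors and cusp forms}

\begin{cor}\label{cor:cusp}
We have $L^2([G])^{\infty_\A}\subseteq\T$, and the elements of $L^2_{cusp}([G])^{\infty_\A}$ are rapidly decreasing. The Fr\'echet space of cuspidal functions in $V_n$ is the topological direct sum $\bigoplus_{i\in I(\J)}\calH_i^{\infty,n}$, in which only finitely many terms are non-zero.
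\end{cor}

\begin{proof}
Smooth vectors are smooth functions by Sobolev's lemma. Apply Lem.~\ref{lem:weak} with $B=\mathrm{id}$ and $\nu$ the $L^2$-norm. It shows that $L^2([G])^{\infty,n}$ embeds continuously in some $\T_{n,d'}$. With Lem.~\ref{lem:decay}, this proves the first sentence.

It also shows that $\bigoplus_{i\in I(\J)}\calH_i^{\infty,n}$, a finite sum by (C4), maps continuously and injectively to the closed subspace of cuspidal functions in $V_n$. Conversely, such a function decreases rapidly together with its derivatives, by Lem.~\ref{lem:decay}. So it is a smooth vector of $L^2_{cusp}([G])$. Its component in $\calH_i$ lies in $\calH_i^{\infty,n}$ and is killed by $\J^n$, hence vanishes unless $i\in I(\J)$. We conclude by the open mapping theorem.
\end{proof}

\section{Multipliers}

\subsection{Cuspidal coefficients}
A \emph{cuspidal pair} is a pair $\delta=(P,\sigma)$, where $\sigma$ is the isomorphism class of an irreducible summand of $L^2_{cusp}([L])$. Each $w\in W(P)$ carries $\delta$ to a cuspidal pair $w\delta$. Let $\calC_\delta$ be the space of smooth vectors in the $\sigma$-isotypic part of $L^2_{cusp}([L])$. By Cor.~\ref{cor:cusp} for $L$, the cuspidal smooth-automorphic forms on $[L]$ are exactly the finite sums of elements of the spaces $\calC_{(P,\sigma)}$, and they decrease rapidly.

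The \emph{coefficients} of $\varphi\in\T$ are the functions on $\fa_P^G$ given by
\[
c_{\phi,g}(\varphi)(H):=e^{-\rho_P(H)}\int_{[L]}\varphi_P(e^Hlg)\,\overline{\phi(l)}\,dl,
\qquad\phi\in\calC_\delta,\ g\in G(\A).
\]
For each $d$ they are $O(p_{d,1}(\varphi))$, locally uniformly in $(H,g)$. So they depend continuously on $\varphi\in\T_{n,d}$ and may be differentiated under the integral sign. We have $c_{\phi,g}(\varphi)=c_{\phi,1}(R(g)\varphi)$. By (C2) with $P=G$, \emph{a function in $\T$ is determined by its coefficients}.

\begin{lem}\label{lem:finite}
For each $n$ there are $m\in\N$ and a finite set $\Xi_n$ of pairs $(\delta,\lambda)$, $\lambda\in\check\fa^G_{P,\C}$, with the following property. For all $\varphi\in V_n$, all $\delta$, all $\phi\in\calC_\delta$ and all $g$, the coefficient $c_{\phi,g}(\varphi)$ lies in
\[
\calE_\delta:=\mathrm{span}\{q\,e^{\lambda}:\ (\delta,\lambda)\in\Xi_n,\ q\text{ a polynomial on $\fa_P^G$ of degree}\le m\}.
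\]
\end{lem}

\begin{proof}
By (C3), the functions $H\mapsto\varphi_P(e^Hlg)$ are killed by $\J_L^n\cap S(\fa^G_{P,\C})$, an ideal of finite codimension in the symmetric algebra. So they lie in a fixed finite-dimensional space of exponential polynomials.

It remains to see that only finitely many $\sigma$ give non-zero coefficients. By the Iwasawa decomposition we may assume $g\in K_\A$, after translating $H$ and $\phi$. The function $l\mapsto\varphi_P(e^Hlg)$ on $[L]$ is then fixed by the open compact subgroup $K':=L(\A_f)\cap\bigcap_{k\in K_\A}kK_nk^{-1}$. It is also killed by $\J_L^n\cap\calZ(\fl^1)$, where $\fl^1$ is the Lie algebra of $L_\infty\cap L(\A)^1$. Suppose it pairs non-trivially with $\calC_\delta$. Then $\sigma$ has a non-zero $K'$-fixed vector, and integration by parts confines its infinitesimal character to a finite set. Now apply (C4) to $L$.
\end{proof}

\subsection{Multipliers on square-integrable functions}
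For $a\in C_c^\infty(\fa_P^G)$ put $\hat a(\lambda):=\int a(H)e^{-\lambda(H)}dH$ and $a^*(H):=\overline{a(-H)}$.

\begin{defn}
A \emph{multiplier} is a family $h=(h_\delta)$ of functions $h_\delta\in C_c^\infty(\fa_P^G)$, indexed by the cuspidal pairs and almost all zero, such that $h_{w\delta}\circ w=h_\delta$ for all $w\in W(P)$. Then $h^*:=(h_\delta^*)$ is a multiplier too.
\end{defn}

Let $I_\delta$ be the space of smooth $K_\A$-finite functions $f$ on $N(\A)L(F)A_P^\R\backslash G(\A)$ such that $l\mapsto f(lg)$ lies in $\calC_\delta$ for all $g$. For $a\in C_c^\infty(\fa_P^G)$, we identify $a\otimes f$ with the function $g\mapsto a(H_P(g))\,e^{\rho_P(H_P(g))}f(g)$. Its sum over $P(F)\backslash G(F)$ is the pseudo-Eisenstein series $\theta(a\otimes f)$. This defines a linear map
\[
\theta:\ \calD:=\bigoplus_\delta C_c^\infty(\fa_P^G)\otimes I_\delta\longrightarrow L^2([G])
\]
with dense image \cite[II.1.10--12]{MW}. Fix a sufficiently positive $\lambda_P\in\check\fa_P^G$ for each $P$. For $f\in I_\delta$ and $f'\in I_{\delta'}$, unfolding gives Langlands's formula
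\begin{equation}\label{eq:inner}
\ip{\theta(a\otimes f)}{\theta(a'\otimes f')}
=\sum_{\substack{w\in W(P)\\ w\delta=\delta'}}\ \int_{\mathrm{Re}\,\lambda=\lambda_P}\hat a(\lambda)\,\overline{\widehat{a'}(-w\bar\lambda)}\;m_w(\lambda)\,d\lambda ,
\end{equation}
see \cite[II.2.1]{MW} or \cite[Lem.~12.3]{A05}. Here $m_w(\lambda)=(M(w,\lambda)f,f')$ is an absolutely convergent intertwining integral. We only use that it is bounded on the contour and independent of $a$ and $a'$.

\begin{prop}\label{prop:L2}
To each multiplier $h$ there corresponds a bounded, $G(\A)$-equivariant operator $B_h$ on $L^2([G])$, with adjoint $B_{h^*}$, such that every smooth vector $\varphi$ satisfies
\begin{equation}\label{eq:conv}
c_{\phi,g}(B_h\varphi)=h_\delta*c_{\phi,g}(\varphi)\qquad\text{for all }\delta,\ \phi\in\calC_\delta,\ g\in G(\A).
\end{equation}
\end{prop}

\begin{proof}
Let $h$ act on $\calD$ by $a\otimes f\mapsto(h_\delta*a)\otimes f$, and put $(x,y):=\ip{\theta x}{\theta y}$. Since $\hat h_{w\delta}(w\lambda)=\hat h_\delta(\lambda)$, formula \eqref{eq:inner} gives $(hx,y)=(x,h^*y)$. For the operator $b:=h^*h$ it also gives $|(b^jx,x)|\le C_xM^j$, where $M$ bounds the functions $\widehat{h_\delta^**h_\delta}$ on the contours. If $j$ is a power of $2$, repeated use of Cauchy--Schwarz yields
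\[
(hx,hx)^j=(bx,x)^j\le(b^jx,x)\,(x,x)^{j-1}\le C_xM^j(x,x)^{j-1}.
\]
Taking $j$-th roots and letting $j\to\infty$, we get $(hx,hx)\le M(x,x)$. So $\theta x\mapsto\theta(hx)$ extends to a bounded operator $B_h$ with adjoint $B_{h^*}$.

As $I_\delta$ is admissible, $\calD$ is stable under $R(\beta)$ for every left-$K_\A$-finite $\beta\in C_c^\infty(G(\A))$. The action of $h$ is an integral of left translations by $A_P^\R$, so it commutes with $R(\beta)$. These $\beta$ are dense in $L^1(G(\A))$. Hence $B_h$ commutes with $G(\A)$.

It is therefore enough to prove \eqref{eq:conv} for $g=1$. Extend $\phi$ to $P(\A)$, trivially on $N(\A)A_P^\R$. For a $K_\A$-finite function $\beta$ on $K_\A$, define $f\in I_\delta$ by
\[
f(pk):=\int_{K_\A\cap P(\A)}\phi(pk')\,\beta(k'^{-1}k)\,dk',\qquad p\in P(\A),\ k\in K_\A .
\]
Smooth vectors lie in $\T$ by Cor.~\ref{cor:cusp}. So we may unfold, which gives
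\[
\ip{\varphi}{\theta(a\otimes f)}=\int_{\fa_P^G}\int_{K_\A}c_{\phi,k}(\varphi)(H)\,\overline{a(H)\beta(k)}\,dk\,dH ,
\]
and likewise for $B_h\varphi$. Now $\ip{B_h\varphi}{\theta(a\otimes f)}=\ip\varphi{\theta((h_\delta^**a)\otimes f)}$. Thus $c_{\phi,k}(B_h\varphi)-h_\delta*c_{\phi,k}(\varphi)$, a continuous function of $(H,k)$, is orthogonal to all products $a(H)\beta(k)$. By Peter--Weyl it vanishes.
\end{proof}

\subsection{Multipliers on functions of uniform moderate growth}
The next observation is the key to the proof.

\begin{prop}\label{prop:decay}
If $u\in C_c^\infty([G])$, then $B_hu$ is rapidly decreasing.
\end{prop}

\begin{proof}
The function $v:=B_hu$ is a smooth vector, so it lies in $\T$. Fix $\alpha$. By (R3) there is a $T$ such that $u$ vanishes where $\tau_\alpha>T$. Let $T'$ bound $|\varpi_\alpha|$ on the supports of all the $h_\delta$.

Let $\delta=(Q,\sigma)$ with $Q\subseteq P_\alpha$, and let $\phi\in\calC_\delta$. The function $\tau_\alpha$ is left-invariant under $N_Q(\A)$ and under $L_\alpha(\A)^1\supseteq L_Q(\A)^1$. Hence $c_{\phi,g}(u)(H)=0$ whenever $\varpi_\alpha(H)+\tau_\alpha(g)>T$. By \eqref{eq:conv},
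\[
c_{\phi,g}(v)(0)=0\qquad\text{whenever }\tau_\alpha(g)>T+T'.
\]
This condition on $g$ is left-$L_\alpha(\A)^1$-invariant. So (C2) shows that $v_{P_\alpha}$ vanishes where $\tau_\alpha>T+T'$, and Lem.~\ref{lem:decay} applies.
\end{proof}

\begin{prop}\label{prop:ext}
For every $\varphi\in\T$ there is a unique $B_h\varphi\in\T$ satisfying \eqref{eq:conv}. The operator $B_h$ maps each $V_n$ continuously into itself.
\end{prop}

\begin{proof}
Uniqueness holds because functions in $\T$ are determined by their coefficients. For existence, let $\varphi\in\T_{n,d}$ and put $E:=C_c^\infty([G])^{K_n}$. For $\psi\in E$ and $u\in C_c^\infty([G])$, Prop.~\ref{prop:decay} gives
\[
|\ip{B_h\psi}u|=|\ip\psi{B_{h^*}u}|\ll_u p_{d+1,1}(\psi).
\]
By Lem.~\ref{lem:weak} there is a $d'$ such that $B_h:E\to\T_{n,d'}$ is continuous for the topology of $\T_{n,d+1}$. So $B_h$ extends to the closure of $E$ in $\T_{n,d+1}$, and \eqref{eq:conv} persists by continuity.

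This closure contains $\varphi$. Indeed, fix a left-$K_n$-invariant $\beta\in C_c^\infty(G(\A))$ of integral $1$. Let $\eta_j\in E$ be the image under $R(\beta)$ of the characteristic function of $\{\norm x_{[G]}\le j\}$. Each $X\eta_j$ is bounded uniformly in $j$, and $\eta_j=1$ on $\{\norm x_{[G]}\le\varepsilon j\}$ for a fixed $\varepsilon>0$. Hence $p_{d+1,X}(\varphi-\eta_j\varphi)=O(1/j)$.

Differentiating \eqref{eq:conv} in $g$ and using uniqueness, we see that $B_h$ commutes with $\U(\g)$. So it preserves $V_n$. Its graph in $V_n\times V_n$ is defined by the closed conditions \eqref{eq:conv}. By the closed graph theorem it is continuous on $V_n$.
\end{proof}

\section{Main results: The decompositions by support}

\subsection{The projections}
An \emph{associate class} is a set of the form $\xi=\{(w\delta,w\lambda):w\in W(P)\}$, with $\delta=(P,\sigma)$ and $\lambda\in\check\fa^G_{P,\C}$. In other words, it is the class of the cuspidal representation $\sigma\otimes e^{\lambda\circ H_P}$ of $L(\A)$. We say that $\xi$ \emph{lies over} the associate class $\{P\}$ of $P$.

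Given $\delta$ and an exponential polynomial $c$ on $\fa_P^G$, let $c^\xi$ be the sum of those terms of $c$ whose exponent $\lambda$ satisfies $(\delta,\lambda)\in\xi$. Put
\[
V_\xi:=\{\varphi\in V:\ c_{\phi,g}(\varphi)=c_{\phi,g}(\varphi)^\xi\text{ for all }\delta,\ \phi\in\calC_\delta,\ g\in G(\A)\}.
\]
This space is visibly $G(\A)$-stable. Following \cite{GZ}, we call a closed $G(\A)$-stable subspace $W\subseteq V$ \emph{LF-compatible} if its subspace topology is that of $\varinjlim(W\cap V_n)$.

\begin{prop}\label{prop:dec}
We have $V=\bigoplus_\xi V_\xi$, a locally convex direct sum with countably many non-zero terms. The sum over any set of classes $\xi$ is an LF-compatible subrepresentation.
\end{prop}

\begin{proof}
Fix $n$ and $\xi$. Enlarge the set $\Xi_n$ of Lem.~\ref{lem:finite} to a finite union of associate classes. Each space $\calE_\delta$ is finite-dimensional, and test functions separate its elements. So there is an $h_\delta\in C_c^\infty(\fa_P^G)$ with $(h_\delta*c)(0)=c^\xi(0)$ for all $c\in\calE_\delta$. We take $h_\delta=0$ if $\calE_\delta=0$. Translations preserve $\calE_\delta$ and commute with $c\mapsto c^\xi$. Hence
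\[
h_\delta*c=c^\xi\qquad\text{for all }c\in\calE_\delta .
\]
Each function $h_{w\delta}\circ w$, $w\in W(P)$, has the same property. Replacing $h_\delta$ by their average makes $h$ a multiplier. By Prop.~\ref{prop:ext}, $e_\xi:=B_h$ is a continuous operator on $V_n$ with
\begin{equation}\label{eq:proj}
c_{\phi,g}(e_\xi\varphi)=c_{\phi,g}(\varphi)^\xi .
\end{equation}

Functions are determined by their coefficients. So these operators agree as $n$ varies and define a continuous operator $e_\xi$ on $V$. For the same reason, $e_\xi$ is a projection onto $V_\xi$, and $e_\xi e_{\xi'}=0$ for $\xi\ne\xi'$. Moreover, on $V_n$ the operator $e_\xi$ vanishes unless $\xi\subseteq\Xi_n$, and $\sum_\xi e_\xi=\mathrm{id}$.

Thus $\varphi\mapsto(e_\xi\varphi)_\xi$ is a map $V\to\bigoplus_\xi V_\xi$ which is continuous on each $V_n$, and hence continuous. It is inverse to the summation map, which is also continuous. Finally, let $e$ be the sum of any set of the $e_\xi$, and $W$ its image. Then $e:V\to\varinjlim(W\cap V_n)$ is continuous and is the identity on $W$. So $W$ is closed and LF-compatible.
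\end{proof}

\begin{rem}
In \cite{GZ} the summands are also viewed inside the LF-space $\calA^\infty_\J(G)$ of forms which need not be $A_G^\R$-invariant, under the harmless assumption $\fa_G\subseteq\J$. This does not change their topology. Restricting a form to $G(\A)^1$ and extending it $A_G^\R$-invariantly maps the $n$-th step of $\calA^\infty_\J(G)$ into $V_n$, by \cite[I.2.2(viii)]{MW}. This map has closed graph, so it defines a continuous retraction onto $V$.
\end{rem}

\subsection{The parabolic support}
A function $\varphi\in\T$ is \emph{negligible} along $Q$ if, for every $g$, the function $l\mapsto\varphi_Q(lg)$ on $[L_Q]$ is orthogonal to all cuspidal smooth-automorphic forms. This depends only on the conjugacy class of $Q$, so standard $Q$ suffice. It means that all coefficients of $\varphi$ attached to pairs $(Q,\sigma)$ vanish. Let $\calA^\infty_{\J,\{P\}}([G])$ be the space of $\varphi\in V$ which are negligible along all $Q\notin\{P\}$.

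\begin{thm}\label{thm:par}
The space $\calA^\infty_{\J,\{P\}}([G])$ is the locally convex direct sum of the $V_\xi$ with $\xi$ lying over $\{P\}$. Consequently,
\[
\calA^\infty_\J([G])=\bigoplus_{\{P\}}\calA^\infty_{\J,\{P\}}([G])
\]
is a locally convex direct sum of LF-compatible subrepresentations.
\end{thm}

\begin{proof}
By \eqref{eq:proj}, $\varphi$ is negligible along all $Q\notin\{P\}$ if and only if $e_\xi\varphi=0$ for all $\xi$ not lying over $\{P\}$. Apply Prop.~\ref{prop:dec}.
\end{proof}

\subsection{The cuspidal summand}
By (C2), $\calA^\infty_{\J,\{G\}}([G])$ is the space $\calA^\infty_{cusp,\J}([G])$ of cuspidal functions in $V$.

\begin{thm}\label{thm:cusp}
Passing to continuous representatives gives an isomorphism of $G(\A)$-representations
\[
\bigoplus_{i\in I(\J)}\calH_i^{\infty_\A}\ \cong\ \calA^\infty_{cusp,\J}([G]),
\]
where the left-hand side is a countable locally convex direct sum. The summands are LF-compatible.
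\end{thm}

\begin{proof}
By Thm.~\ref{thm:par}, the right-hand side is LF-compatible. By Cor.~\ref{cor:cusp}, it is therefore
\[
\varinjlim_n\bigoplus_{i\in I(\J)}\calH_i^{\infty,n}=\bigoplus_{i\in I(\J)}\varinjlim_n\calH_i^{\infty,n}.
\]
The two topologies agree, as each is the finest locally convex one for which the inclusions of all $\calH_i^{\infty,n}$ are continuous. The last assertion holds because $\calH_i^{\infty_\A}\cap V_n=\calH_i^{\infty,n}$.
\end{proof}

\begin{rem}
In \cite{GZ}, associate classes are labelled by irreducible cuspidal smooth-automorphic subrepresentations instead of unitary classes $\sigma$. The labels agree. Indeed, the module of $K_\A$-finite cusp forms is semisimple, and its irreducible submodules are the spaces $\calH_{(K_\A)}$ of finite vectors in irreducible $\calH\subseteq L^2_{cusp}([G])$. Moreover $\calH_{(K_\A)}$ determines $\calH$ up to isomorphism (\cite[4.6]{BJ}, \cite{Fl}). A non-zero closed invariant space of cuspidal smooth-automorphic forms contains some $\calH_{(K_\A)}$. It then contains the closure of $\calH_{(K_\A)}$, which is $\calH^{\infty_\A}$ by Thm.~\ref{thm:cusp}, with $\calH$ chosen among the $\calH_i$. So the irreducible subrepresentations are exactly the spaces $\calH^{\infty_\A}$.
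\end{rem}

\subsection{The cuspidal support}
It remains to describe $V_\xi$ by Eisenstein series. Let $\xi$ be the class of $(\delta,\lambda_0)$, with $\delta=(P,\sigma)$. We write $\xi\in\Phi_{\J,\{P\}}$ if $\J$ annihilates the representation obtained from $\sigma\otimes e^{\lambda_0\circ H_P}$ by normalized induction. For such $\xi$, let $\calA_{\J,\{P\},\xi}([G])$ be the span of all derivatives at $\lambda_0$ of the functions $q(\lambda)E_P(f,\lambda)$, $f\in I_\delta$. Here $E_P(f,\lambda)$ is the meromorphically continued Eisenstein series, and $q\ne0$ is a polynomial which cancels its poles near $\lambda_0$. As in \cite{GZ}, let $\calA^\infty_{\J,\{P\},\xi}([G])$ be the closure of this span in $V$.

We quote the following purely algebraic statement about $K_\infty$-finite forms from \cite{Fr} and \cite[Thm.~1.4, Rem.~3.4]{FS}.
\begin{itemize}
\item[(E)] The spaces $\calA_{\J,\{P\},\xi}([G])$, for all $\{P\}$ and all $\xi\in\Phi_{\J,\{P\}}$, span the space of $K_\infty$-finite vectors in $V$. The cuspidal components of the forms in $\calA_{\J,\{P\},\xi}([G])$ belong to $\xi$, that is, $\calA_{\J,\{P\},\xi}([G])\subseteq V_\xi$.
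\end{itemize}

\begin{thm}\label{thm:supp}
We have $\calA^\infty_{\J,\{P\},\xi}([G])=V_\xi$ for all $\xi\in\Phi_{\J,\{P\}}$, and
\[
\calA^\infty_{\J,\{P\}}([G])=\bigoplus_{\xi\in\Phi_{\J,\{P\}}}\calA^\infty_{\J,\{P\},\xi}([G])
\]
is a locally convex direct sum of LF-compatible subrepresentations.
\end{thm}

\begin{proof}
Let $\xi$ lie over $\{P\}$. The $K_\infty$-finite vectors are dense in $V$ by Peter--Weyl. So their image under the continuous projection $e_\xi$ is dense in the closed subspace $V_\xi$. By (E), this image is $\calA_{\J,\{P\},\xi}([G])$ if $\xi\in\Phi_{\J,\{P\}}$, and it is zero otherwise. Now apply Thm.~\ref{thm:par} and Prop.~\ref{prop:dec}.
\end{proof}

\begin{rem}\label{rem:franke}
Conversely, the theorem of the introduction implies Franke's spanning theorem. It says in particular that the derivatives of Eisenstein series span a dense subspace of $V$. This span is $K_\A$-stable, so it meets each $K_\A$-isotypic component of $V$ in a dense subspace. By \cite[4.3]{BJ}, such a component is an inductive limit of finite-dimensional spaces, and hence all its subspaces are closed. So the span contains all $K_\infty$-finite forms. Every proof of the theorem must therefore quote or reprove Franke's result. A direct proof of the latter, for spherical forms of level one on the upper half-plane, is given in \cite{He}.
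\end{rem}

\end{document}
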